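# A short proof of the regularized median-of-means tournament theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Lugosi and Mendelson on regularized median-of-means tournaments, for their procedure and with explicit constants. One counting lemma controls all three statistical phases. The only probabilistic result quoted without proof is the bounded differences inequality. We also show that the original statement needs a correction when the accuracy parameter is much larger than the critical radius, and we prove the corrected statement for every accuracy parameter.

## 1. Introduction

Lugosi and Mendelson [1, Theorem 3.9] showed that a regularized median-of-means tournament attains sub-Gaussian accuracy and confidence in least squares regression under fourth-moment assumptions. (We follow the numbering of the arXiv version.)

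**Previous proofs.** The proof in [1] uses separate probabilistic estimates for the referee, the quadratic term, the multiplier term and the champions league. These are imported or adapted from [2], and they involve packing numbers and specially constructed nets. The penalty is handled by a five-case lemma adapted from Lecué and Mendelson [8]. I know of no other proof for this procedure.

Simpler analyses exist for related estimators.

- Lecué and Lerasle [4, 5] treat Le Cam-type and minmax estimators without packing numbers. They prove separate quadratic and multiplier lemmas by smoothing indicator functions, and then argue region by region.
- The note [3] analyses the minmax estimator briefly, but takes its probabilistic estimates from [2] and retains the five-case lemma.
- Lerasle [6] develops a general framework based on uniform median-of-means bounds and a homogeneity lemma. See [7] for Lipschitz losses.

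**What is new.** We reduce the whole tournament to two block estimates, (8) and (9) below. Both are homogeneous of degree one with respect to a single norm, and both are instances of Lemma 3. Consequently:

- There are no nets, no small-ball estimate and no smoothed indicators.
- The estimate that controls the referee also controls the quadratic term.
- The penalty analysis consists of two inequalities on one sphere.
- The champions league needs no new estimate, because its quadratic term has a favourable sign and can be dropped.

The individual devices are known; the contribution is this reduction, together with the correction in Section 5. Applying bounded differences to the largest number of bad blocks, and bounding its mean by a sum of absolute deviations, comes from work on mean estimation [9, 10]. Bounding the quadratic term through first absolute moments appears in [4, 5]. Extension along rays is standard [6, 7, 8], and the computation giving (7) is from [8].

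## 2. Setting and statement

Let $\mathcal F\subset L_2(\mu)$ be closed and convex, where $X\sim\mu$, and let $\Psi$ be a norm on a subspace containing $\mathcal F$. Let $f^*$ minimize $R(f)=\mathbb E(f(X)-Y)^2$ over $\mathcal F$, and put $\xi=f^*(X)-Y$. As in [1], assume that for some $L\ge1$ and $\sigma>0$,

$$\|f-h\|_4\le L\|f-h\|_2\quad(f,h\in\mathcal F),\qquad \|\xi\|_4\le\sigma. \tag{1}$$

Suprema are assumed measurable, as usual.

We are given a hierarchy $\mathcal F=\mathcal F_1\supset\dots\supset\mathcal F_K$ and positive parameters $\rho_\ell,\hat r_\ell$. Let $\ell^*$ be the largest $\ell$ with $f^*\in\mathcal F_\ell$.

### The procedure

Given constants $\alpha,\beta,\theta_1,\theta_2,m_1$, set

$$q_\ell=\min\Big\{1,\frac{\hat r_\ell^2}{\sigma^2}\Big\},\qquad m_{\ell,2}=\Big\lceil\frac1{\theta_1q_\ell}\Big\rceil,\qquad \lambda_\ell=\theta_2\frac{\hat r_\ell^2}{\rho_\ell},\qquad \tau_\ell=\frac{\beta\hat r_\ell}{\alpha\sqrt5}.$$

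There are three samples, each consisting of $N$ independent copies of $Z=(X,Y)$. At level $\ell$, the first is cut into blocks of size $m_1$ and the other two into blocks of size $m_{\ell,2}$. An incomplete last block is discarded; [1] ignores this rounding. We write $P_jg$ for the mean of $g$ on block $j$ and $Pg=\mathbb Eg(Z)$. "Most" means more than half.

1. **Referee (sample 1).** Let $d(f,h)$ be the median of the numbers $P_j|f-h|$. The match between $f$ and $h$ is *allowed* if $\Psi(f-h)\ge\rho_\ell$ or $d(f,h)\ge\beta\hat r_\ell$.

2. **Elimination (sample 2).** Write $f\succ h$ if, on most blocks,
$$P_j(h-Y)^2+\lambda_\ell\Psi(h)>P_j(f-Y)^2+\lambda_\ell\Psi(f).$$
Let $\mathcal H'_\ell$ consist of the $f\in\mathcal F_\ell$ that win all their allowed matches within $\mathcal F_\ell$.

3. **Champions league (sample 3).** Write $f\gg h$ if $2P_j[(h-f)(f-Y)]\ge-\tau_\ell^2$ on most blocks. Let $\mathcal H_\ell$ consist of the $f\in\mathcal H'_\ell$ with $f\gg h$ for all $h\in\mathcal H'_\ell$.

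4. **Output.** Return any $\hat h$ in the last nonempty set of the sequence $\mathcal H_1\cap\dots\cap\mathcal H_\ell$, $\ell=1,\dots,K$.

As in [1], some initial levels may have $\rho_\ell=\hat r_\ell=\infty$, and then $\mathcal H_\ell=\mathcal F_\ell$. We call the other levels *finite*.

### The hypotheses

With independent random signs $\varepsilon_i$, write

$$\operatorname{Rad}(G)=\mathbb E\sup_{g\in G}\Big|\frac1N\sum_{i=1}^N\varepsilon_ig(Z_i)\Big|,\qquad V_f(\rho,r)=\{u\in\mathcal F-f:\ \Psi(u)\le\rho,\ \|u\|_2\le r\}.$$

Let $V=V_f(\rho_\ell,r)$, and let $M$ be its $\eta r$-packing number in $L_2$. For each of the conditions

$$\operatorname{Rad}(V)\le\kappa r,\quad \operatorname{Rad}((f-Y)V)\le\kappa r^2,\quad \log M\le\kappa^2N,\quad \log M\le\kappa^2Nr^2/\sigma^2, \tag{2}$$

take the infimum of the $r>0$ that satisfy it. The *critical radius* $r_\ell$ of [1] is the supremum of these four infima over $f\in\mathcal F_\ell$. For the second condition, only centres with $\|f-Y\|_2\le\sigma$ are used; note that $f^*$ satisfies this bound.

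Let $\Gamma_f(\rho)$ be the set of linear functionals $z$ of dual $\Psi$-norm one such that $z(v)=\Psi(v)$ for some $v$ with $\Psi(v-f)\le\rho/20$. Put

$$\Delta_\ell(\rho,r)=\inf_{f\in\mathcal F_\ell}\ \inf_{u\in V_f(\rho,r),\ \Psi(u)=\rho}\ \sup_{z\in\Gamma_f(\rho)}z(u).$$

Fix $A\ge1$; the main case is $A=1$. The constant $\eta$ is arbitrary, and the others are

$$\alpha=\frac1{2L^2},\quad \beta=2,\quad \delta=\frac{\alpha^2}{6A^2},\quad \kappa=\frac\delta{72},\quad \theta_1=\Big(\frac\kappa{AL}\Big)^2,\quad \theta_2=3\delta,\quad m_1=\lceil1/\theta_1\rceil .$$

**Theorem 1.** *Assume (1). Suppose that for each finite level $\ell\le\ell^*$ there is $s_\ell$ with*

$$r_\ell\le s_\ell\le\hat r_\ell\le As_\ell\qquad\text{and}\qquad\Delta_\ell(\rho_\ell,s_\ell)\ge4\rho_\ell/5. \tag{3}$$

*Then, with probability at least*

$$1-2\sum_{\ell=1}^{\ell^*}\exp\Big(-\frac{\theta_1}{256}\,N\min\Big\{1,\frac{\hat r_\ell^2}{\sigma^2}\Big\}\Big),$$

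*the output satisfies*

$$\Psi(\hat h-f^*)\le\rho_{\ell^*},\qquad\|\hat h-f^*\|_2\le4L^2\hat r_{\ell^*},\qquad R(\hat h)-R(f^*)\le23L^4\hat r_{\ell^*}^2 .$$

**Relation to the statement in [1].** That statement assumes $\Delta_\ell(\rho_\ell,r_\ell)\ge4\rho_\ell/5$ and allows any $\hat r_\ell>r_\ell$. Its proof, however, applies [1, Lemma 4.5] at radius $\hat r_\ell$, which requires $\Delta_\ell(\rho_\ell,\hat r_\ell)\ge4\rho_\ell/5$. Condition (3) accommodates both readings.

- With $s_\ell=\hat r_\ell$ and $A=1$, Theorem 1 is the full theorem under the hypothesis that the original proof uses. The constants depend only on $L$.
- With $s_\ell=r_\ell$, it is the theorem under its printed hypothesis whenever $\hat r_\ell\le Ar_\ell$.

With no bound on $\hat r_\ell/r_\ell$, the printed statement is false (Proposition 5). It becomes true if $\rho_\ell$ is enlarged in proportion to $\hat r_\ell$ (Corollary 4).

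## 3. The counting lemma

We use the bounded differences inequality [12]. If $B$ is a function of $n$ independent random elements, and changing one of them changes $B$ by at most $1$, then $\mathbb P(B\ge\mathbb EB+x)\le e^{-2x^2/n}$ for $x\ge0$.

We also use classical symmetrization and contraction [11], whose proof we include.

**Lemma 2.** *Let $U_1,\dots,U_k$ be independent integrable processes with a common index set, and let $\varphi_1,\dots,\varphi_k$ be $1$-Lipschitz. Then*

$$\mathbb E\sup_t\sum_i\big(\varphi_i(U_i(t))-\mathbb E\varphi_i(U_i(t))\big)\le2\,\mathbb E\sup_t\sum_i\varepsilon_iU_i(t).$$

*Proof.* Let $U_i'$ be independent copies. By Jensen's inequality and symmetry, the left side is at most

$$\mathbb E\sup_t\sum_i\varepsilon_i\big(\varphi_i(U_i(t))-\varphi_i(U_i'(t))\big)\le2\,\mathbb E\sup_t\sum_i\varepsilon_i\varphi_i(U_i(t)).$$

Now remove the $\varphi_i$ one at a time, conditioning on everything except $\varepsilon_i$. This is possible because, for real $a_t,x_t$,

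$$\begin{aligned}2\,\mathbb E\sup_t\big(a_t+\varepsilon\varphi(x_t)\big)&=\sup_{s,t}\big(a_s+a_t+\varphi(x_s)-\varphi(x_t)\big)\\&\le\sup_{s,t}\big(a_s+a_t+|x_s-x_t|\big)=2\,\mathbb E\sup_t(a_t+\varepsilon x_t).\qquad\square\end{aligned}$$

**Lemma 3.** *Cut $Z_1,\dots,Z_N$ into $n=\lfloor N/m\rfloor\ge1$ blocks of size $m$. Let $\varphi(x)=x$ or $\varphi(x)=|x|$. Suppose that $w>0$, that $\operatorname{Rad}(G)\le w$, and that $\|g\|_2\le w\sqrt m$ for all $g\in G$. Then, with probability at least $1-e^{-n/32}$, every $g\in G$ satisfies*

$$|P_j\varphi(g)-P\varphi(g)|\le72w\quad\text{on more than }3n/4\text{ blocks}.$$

*Proof.* Put $W_j(g)=P_j\varphi(g)-P\varphi(g)$, so that $\mathbb E|W_j(g)|\le\|g\|_2/\sqrt m\le w$. Then

$$\mathbb E\sup_g\sum_j|W_j(g)|\ \le\ nw+2\,\mathbb E\sup_g\sum_j\varepsilon_jW_j(g)\ \le\ nw+\frac{4N}m\operatorname{Rad}(G)\ \le\ 9nw. \tag{4}$$

The first inequality is Lemma 2 for the $n$ blocks, with the absolute value. The second is Lemma 2 for the $N$ observations, conditionally on the block signs: take $\varphi_i=\varepsilon_j\varphi$ if $i$ lies in block $j$, and $\varphi_i=0$ if $i$ is discarded. The third uses $N\le2nm$.

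Let $B=\max_g\#\{j:|W_j(g)|>72w\}$. By (4), $\mathbb EB\le n/8$. Changing one block changes $B$ by at most $1$, so $\mathbb P(B\ge n/4)\le e^{-n/32}$. $\square$

## 4. Proof of Theorem 1

Fix a finite level $\ell\le\ell^*$, write $r=s_\ell$, and drop the index $\ell$. Throughout, $u=h-f^*$ with $h\in\mathcal F$. Define

$$[u]=\max\Big\{\|u\|_2,\ \frac r\rho\Psi(u)\Big\},\qquad V=V_{f^*}(\rho,r)=\{u:[u]\le r\},\qquad b=\frac\beta\alpha=4L^2.$$

### What the hypotheses give

Hölder's inequality gives $\|u\|_2^3\le\|u\|_1\|u\|_4^2$ and $\|\xi u\|_2\le\|\xi\|_4\|u\|_4$. With (1) and the optimality of $f^*$ in the convex set $\mathcal F$, we get

$$P|u|\ge2\alpha\|u\|_2,\qquad\|\xi u\|_2\le L\sigma\|u\|_2,\qquad P(\xi u)\ge0. \tag{5}$$

By convexity, $V_{f^*}(\rho,ts)\subset tV_{f^*}(\rho,s)$ for $t\ge1$. So the first two conditions in (2), at the centre $f^*$, persist as the radius grows. They therefore hold at every radius above $r_\ell$, and also at $r_\ell$ because their left sides are nondecreasing. Thus

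$$\operatorname{Rad}(V)\le\kappa r,\qquad\operatorname{Rad}(\xi V)\le\kappa r^2. \tag{6}$$

If $z\in\Gamma_{f^*}(\rho)$ corresponds to $v$, then $z(f^*)\ge\Psi(v)-\rho/20\ge\Psi(f^*)-\rho/10$. Since $\Psi(f^*+u)\ge z(f^*)+z(u)$, taking the supremum over $z$ and using (3) gives

$$\Psi(f^*+u)-\Psi(f^*)\ge7\rho/10\qquad\text{if }u\in V\text{ and }\Psi(u)=\rho. \tag{7}$$

### The good event

We may assume $m_{\ell,2}\le N$, since otherwise $\theta_1Nq<1$ and the theorem's probability bound is vacuous. Each sample then has at least $\lfloor N/m_{\ell,2}\rfloor\ge\theta_1Nq/4$ blocks. Apply Lemma 3 as follows.

- On samples 1 and 2, take $G=V$, $\varphi(x)=|x|$ and $w=\kappa r$. The hypotheses hold by (6), because both block sizes are at least $\kappa^{-2}$.
- On samples 2 and 3, take $G=\xi V$, $\varphi(x)=x$ and $w=\kappa r^2$. The hypotheses hold by (5) and (6), because $\sqrt{m_{\ell,2}}\ge AL\sigma/(\kappa\hat r)\ge L\sigma/(\kappa r)$.

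The total failure probability is at most $\min\{1,4e^{-\theta_1Nq/128}\}\le2e^{-\theta_1Nq/256}$.

If $[u]>r$, then $ru/[u]\in V$. So, outside the failure event, homogeneity shows that **every** $u\in\mathcal F-f^*$ satisfies

$$\big|P_j|u|-P|u|\big|\le\delta\max\{r,[u]\}\qquad\text{(samples 1 and 2)}, \tag{8}$$

$$|P_j(\xi u)-P(\xi u)|\le\delta r\max\{r,[u]\}\qquad\text{(samples 2 and 3)}, \tag{9}$$

each on more than three quarters of the blocks of each sample named. The rest of the argument is deterministic.

### The referee

By (8), $d=d(f^*,h)$ is within $\delta\max\{r,[u]\}$ of $P|u|$. If $[u]<r$, then $\Psi(u)<\rho$ and $d<2r\le2\hat r$. Hence *an allowed match between $f^*$ and $h$ has $[u]\ge r$.*

If the match is not allowed, then

$$\Psi(u)<\rho\qquad\text{and}\qquad[u]\le b\hat r. \tag{10}$$

The first bound holds by definition. For the second, suppose $[u]\ge r$. Then $[u]=\|u\|_2$, so (5) gives $\alpha[u]\le(2\alpha-\delta)[u]\le d<2\hat r$.

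### Elimination

The relation $f^*\succ h$ says that

$$D_j(u)=P_j(u^2)+2P_j(\xi u)+\lambda\big(\Psi(f^*+u)-\Psi(f^*)\big)$$

is positive on most blocks. We claim this holds whenever $[u]\ge r$. Each $D_j$ is convex and vanishes at $0$, so $D_j(tu)\ge tD_j(u)$ for $t\ge1$. It therefore suffices to treat $[u]=r$.

On most blocks of sample 2, both (8) and (9) hold. On such a block $2P_j(\xi u)\ge-2\delta r^2$, by (5). Also $3\delta r^2\le\lambda\rho\le\alpha^2r^2/2$, by the choice of constants. There are two ways to have $[u]=r$.

- If $\|u\|_2=r$, then $P_j(u^2)\ge(P_j|u|)^2\ge\alpha^2r^2$ by (5) and (8). Hence $D_j(u)\ge\alpha^2r^2-2\delta r^2-\lambda\rho\ge\alpha^2r^2/6>0$.
- If $\Psi(u)=\rho$, then (7) gives $D_j(u)\ge-2\delta r^2+\frac7{10}\lambda\rho\ge\delta r^2/10>0$.

So $f^*$ wins all its allowed matches, and $f^*\in\mathcal H'$. A match cannot be won by both sides. Therefore no $h\in\mathcal H'$ has an allowed match with $f^*$, and every $h\in\mathcal H'$ satisfies (10).

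### The champions league

Let $h\in\mathcal H'$. By (9) and (10), on most blocks of sample 3,

$$|2P_j(\xi u)-2P(\xi u)|\le2\delta b\hat r^2\le b^2\hat r^2/5=\tau^2. \tag{11}$$

Since $P(\xi u)\ge0$, this gives $f^*\gg h$. Hence $f^*\in\mathcal H$.

If $h\in\mathcal H$, then $h\gg f^*$. This says that $2P_j(\xi u)+2P_j(u^2)\le\tau^2$ on most blocks. One of these blocks also satisfies (11), so $2P(\xi u)\le2\tau^2$. Therefore

$$R(h)-R(f^*)=\|u\|_2^2+2P(\xi u)\le\tfrac75b^2\hat r^2\le23L^4\hat r^2. \tag{12}$$

### The output

Take a union bound over the finite levels $\ell\le\ell^*$. With the stated probability, $f^*\in\mathcal H_1\cap\dots\cap\mathcal H_{\ell^*}$, so $\hat h\in\mathcal H_{\ell^*}$. On the same event, (10) and (12) at level $\ell^*$ give the three conclusions. If that level is infinite, they are trivial. $\blacksquare$

**Remark.** The proof uses the hypotheses only through (5)–(7). It does not use the two packing conditions in (2), the local compactness and monotonicity of $(\rho_\ell)$ assumed in [1], or independence between the three samples. Since (5) also holds when $\xi$ is independent of $X$ and $\|\xi\|_2\le\sigma$, the proof covers the independent-noise variant mentioned in [1, Remark 3.1].

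## 5. Accuracy parameters far above the critical radius

This section is not needed for Theorem 1. It settles what happens under the printed hypothesis of [1] when $\hat r_\ell/r_\ell$ is unbounded.

**Corollary 4.** *Assume (1) and take $A=1$. At each finite level, suppose that $0<r_\ell<\hat r_\ell$ and $\Delta_\ell(\rho_\ell,r_\ell)\ge4\rho_\ell/5$. Then the conclusion of Theorem 1 holds if $\rho_\ell$ is replaced by $\rho_\ell\hat r_\ell/r_\ell$, both in the procedure and in the bound on $\Psi$.*

*Proof.* We showed that (6) and (7) hold for $(\rho,r)=(\rho_\ell,r_\ell)$. It suffices to check them for $(t\rho,tr)$, where $t=\hat r_\ell/r_\ell>1$. The inclusion $V_{f^*}(t\rho,tr)\subset tV_{f^*}(\rho,r)$ gives (6). It also gives (7), because convexity implies

$$\Psi(f^*+u)-\Psi(f^*)\ge t\big(\Psi(f^*+u/t)-\Psi(f^*)\big).\qquad\square$$

**Proposition 5.** *Suppose (3) is replaced by "$\hat r_\ell>r_\ell$ and $\Delta_\ell(\rho_\ell,r_\ell)\ge4\rho_\ell/5$". Then the theorem fails for every choice of positive constants depending only on $L$.*

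*Proof.* Fix the constants. Let $X$ be uniform on $\{-1,1\}$, and let $Y\equiv T$ for a large constant $T$. Put

$$\mathcal F_1=\{a+cx:a,c\in\mathbb R\},\qquad\mathcal F_2=\{\text{constant functions}\},\qquad\Psi(a+cx)=|a|+N|c|.$$

Then (1) holds with $L=2$ and $\sigma=1$. Also $f^*=T$ and $\ell^*=2$. Let level 1 be infinite, and let $N$ be large.

Each $V_f(\rho,r)$ lies in a two-dimensional Euclidean disc of radius $r$. So in (2) we have $M\le(1+2/\eta)^2$, and both Rademacher averages are at most $r\sqrt{2/N}$ at the relevant centres. Hence $r_2\le C/\sqrt N$, with $C$ independent of $\rho_2$, $T$ and $N$. Choose $\rho=\rho_2=10C/\sqrt N$.

Let $f\in\mathcal F_2$, and let $u=a+cx$ satisfy $\Psi(u)=\rho$ and $\|u\|_2\le r_2$. Then $|a|\le\rho/10$. With $\operatorname{sgn}0=1$, the functional

$$z(a'+c'x)=a'\operatorname{sgn}f+Nc'\operatorname{sgn}c$$

has dual norm one and satisfies $z(f)=\Psi(f)$. Moreover $z(u)\ge\rho-2|a|\ge4\rho/5$. Thus $\Delta_2(\rho,r_2)\ge4\rho/5$.

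Now take $\hat r_2=1>r_2$. For large $N$ we have $\lambda_2=\theta_2/\rho\ge2T$, so every constant $h\ne0$ satisfies

$$(h-T)^2+\lambda_2|h|-T^2\ge h^2>0.$$

Hence $0\succ h$ for all such $h$, which gives $0\in\mathcal H_2'\subset(-\rho,\rho)$. Also $0\in\mathcal H_2$ as soon as $2T\rho\le\tau_2^2$.

The output therefore lies in $(-\rho,\rho)$ with probability one. Its $\Psi$-error and $L_2$-error exceed $T-\rho$, and its excess risk exceeds $(T-\rho)^2$. Taking $T$ and then $N$ large violates all three conclusions, while the claimed probability tends to one. $\square$
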